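\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Chains of Generators and Sharp Obstructions to Embeddings of Toric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the criteria of Hutchings and of Miranda, Salom\~ao and Trejos for symplectic embeddings between four-dimensional toric domains. Those criteria produce a generator in each ECH degree separately. We prove, with no minimality hypothesis, that the generators in different degrees are joined by chains of nested lattice paths of controlled action. This yields a refinement of the volume constraint in which areas are replaced by Riemann sums. A version of the argument for closed curves gives sharp results. For an integer $k\geq2$ and $c\geq k$, the open polydisk $P(1,a)$ embeds into $P(k,c)$ exactly when $a\leq k(c-1)$. Folding $P(1,a)$ into a ball is optimal for $2\leq a\leq3$, and no polydisk fills a ball.
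\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic embeddings between four-dimensional toric domains are well understood when the source is concave and the target is convex, since ECH capacities then give a complete answer. Much less is known when the source is convex, even for a polydisk.

Hutchings \cite{H3} found a stronger criterion for embeddings between convex toric domains. It associates to each minimal generator of the target a generator of the source and a pair of factorizations. Choi \cite{Ch} removed the minimality hypothesis in that setting. Miranda, Salom\~ao and Trejos \cite{MST} extended the criterion to concave targets and, for minimal generators, to semi-weakly convex sources. Coyne \cite{Co} treated disconnected sources.

These criteria consider one ECH degree at a time. In this paper we relate different degrees. We show that the generators of \cite[Theorems 3.1 and 3.2]{MST} can be joined by a chain of nested lattice paths, along which the action stays below levels determined by the target. The reason is that the $U$ map commutes with cobordism maps on filtered homology, while the filtered chain complex of the source splits along the components of the nesting relation.

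The new condition is effective because a chain has to start new columns of lattice points. The first point of a column adds little to the index and much to the action. Counting this cost gives an inequality between Riemann sums of the functions defining the two domains. To obtain exact constants for polydisks, we run a similar argument with closed curves in $\C P^2$ and $S^2\times S^2$, moving point constraints off embedded spheres.

As applications, we determine when $P(1,a)$ embeds into a polydisk whose smaller side is an integer $k\geq2$. For cubes, the optimality of folding is raised in \cite[Remark 4.4.3]{Si}. We also prove that folding $P(1,a)$ into a ball is optimal for $2\leq a\leq3$. This was known for $a=2$ \cite{HL}, for $a\leq12/5$ \cite{H3} and for $a\leq(5+\sqrt7)/3\approx2.549$ \cite{CN}. Finally, no polydisk fills a ball, in contrast with long ellipsoids \cite{MS}. The sharp results obtained from Lagrangian tori in \cite{HO,HZ} concern narrower targets. They place no bound on $a$ when the target is $B(c)$ with $c>3$, or a polydisk with both sides greater than $2$. We do not determine the whole embedding function into the ball; see Remark \ref{rem:open}.

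Section 2 fixes notation, and Section 3 states the theorems and derives their applications. Sections 4 and 5 collect the facts about embedded contact homology that we use. Section 6 studies curves in closed targets. The theorems are proved in Section 7.

\section{Toric Domains}

\subsection{Classes of toric domains}
Let $f:[0,w]\to[0,\infty)$ be continuous with $f(0)>0$, and put
\[
\Omega=\{(u,v):0\leq u\leq w,\ 0\leq v\leq f(u)\},\qquad
X_\Omega=\{z\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}.
\]
Following \cite{MST}, $X_\Omega$ is \textbf{semi-weakly convex} if $f$ is concave, and \textbf{convex} if $f$ is also nonincreasing. It is \textbf{concave} if $f$ is convex and strictly decreasing with $f(w)=0$. The polydisk $P(b,c)$ has $w=b$ and $f\equiv c$, and the ball $B(c)$ has $f(u)=c-u$. A target $X_{\Omega'}$ has defining function $F:[0,w']\to[0,\infty)$, which we extend by zero. Embeddings of compact domains are defined on a neighborhood.

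For a convex domain we set $n=m=0$. For any other semi-weakly convex domain we assume, as in \cite[Theorem 3.2]{MST}, that $f$ is differentiable at $0$, and also at $w$ if $f(w)=0$. We then fix integers $n\geq0$ and $m$ such that $mn<1$, $f'(0)\leq-m$, and either $n=0$, or $f(w)=0$ and $nf'(w)\geq-1$.

\subsection{Integral paths and generators}
A \textbf{path} $\Gamma$ is given by an integer $x\geq0$ and a concave piecewise linear function $g:[0,x]\to\R$ with $g(x)\geq0$. It runs vertically from $(x,0)$ to $(x,g(x))$, and then along the graph of $g$ to $(0,y)$, where $y=g(0)$. We require that its vertices lie in $\Z^2$ and that each edge $(-p,q)$ satisfies $p\geq nq$ and $q\geq mp$. These are the $(n,m)$-adapted paths of \cite{MST}; for $n=m=0$ they are the convex integral paths. With $s_j=g(j-1)-g(j)$, the lattice count and the length of $\Gamma$ are
\begin{equation}\label{eq:length}
\cL(\Gamma)=\sum_{j=0}^x\bigl(\lfloor g(j)\rfloor+1\bigr),\qquad
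\ell_\Omega(\Gamma)=w\,g(x)+\sum_{j=1}^x\max_{(u,v)\in\Omega}(s_ju+v).
\end{equation}
Only finitely many paths have length below a given bound \cite[\S5.6]{MST}.

We write $\Gamma\preceq\widetilde\Gamma$ if $x\leq\widetilde x$ and $g\leq\widetilde g$ on $[0,x]$. Two paths are \textbf{nested} if one precedes the other. For convex paths, $\preceq$ is inclusion of the enclosed regions. In that case $\ell_\Omega$ is twice a mixed area, so it is monotone under inclusion.

A \textbf{generator} $\Lambda$ is a path with edges labeled $e$ or $h$, where edges parallel to $(-n,1)$ or $(-1,m)$ are labeled $e$. Let $h(\Lambda)$ be the number of $h$ labels and $m(\Lambda)$ the number of primitive segments. The generator is \textbf{elliptic} if $h(\Lambda)=0$. Its index is
\[
I(\Lambda)=2(\cL(\Lambda)-1)-h(\Lambda).
\]
We regard $\Lambda$ as a formal product of its primitive segments, with one hyperbolic factor on each $h$ edge and all other factors elliptic. This defines products of generators.

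A \textbf{concave generator} is a labeled graph of a convex, strictly decreasing function $g$, with lattice vertices and $g(x)=0$. For it,
\[
\cL=\sum_{j=0}^x\lceil g(j)\rceil,\qquad I=2\cL+h,\qquad
\ell_{\Omega'}=\sum_{j=1}^x\min_{0\leq u\leq w'}(s_ju+F(u)).
\]
By \cite[Theorem 1.21]{CCFHR}, the ECH capacity $c_k(X_{\Omega'})$ of a concave domain is the largest length of a concave generator with $\cL=k$.

\subsection{Levels and matched paths}

\begin{defi}[Levels]
If $X_{\Omega'}$ is concave, put $L_k=c_k(X_{\Omega'})$. If $X_{\Omega'}$ is convex, choose a \textbf{flag}, that is, a sequence $\Lambda'_0\preceq\Lambda'_1\preceq\cdots$ of elliptic convex generators with $I(\Lambda'_k)=2k$, and put $L_k=\ell_{\Omega'}(\Lambda'_k)$.
\end{defi}

Between two nested convex paths one can interpolate one lattice point at a time. Indeed, some generic linear function with positive coefficients has a larger maximum on the larger path, and we may delete the vertex where that maximum is attained. In particular, every elliptic convex generator belongs to a flag.

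\begin{defi}[Matched paths]\label{def:matched}
A path is \textbf{$k$-matched} if it underlies a generator $\Lambda$ of index $2k$ with the following property. There are factorizations $\Lambda=\prod_i\Lambda_i^{d_i}$ and $\Lambda'=\prod_i(\Lambda'_i)^{d_i}$, where $\Lambda'=\Lambda'_k$ for a convex target and $\Lambda'$ is some elliptic concave generator of index $2k$ for a concave target, such that:
\begin{enumerate}
\item[(a)] $\Lambda_i$ and $\Lambda_j$ have no elliptic factor in common for $i\neq j$;
\item[(b)] $\ell_\Omega(\Lambda_i)\leq\ell_{\Omega'}(\Lambda'_i)$ for all $i$;
\item[(c)] $I(\prod_i\Lambda_i^{d'_i})=I(\prod_i(\Lambda'_i)^{d'_i})$ whenever $0\leq d'_i\leq d_i$;
\item[(d)] for a convex target, $x(\Lambda_i)+y(\Lambda_i)-h(\Lambda_i)/2\geq x(\Lambda'_i)+y(\Lambda'_i)+m(\Lambda'_i)-1$;
\item[(d$'$)] for a concave target, $\Lambda$ is elliptic, (a) also holds for the $\Lambda'_i$, and $x(\Lambda_i)+y(\Lambda_i)\geq x(\Lambda'_i)+y(\Lambda'_i)-1$.
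\end{enumerate}
\end{defi}

In these terms, Theorems 3.1 and 3.2 of \cite{MST} say that an embedding forces a $k$-matched path to exist. For a convex target they assume that $\Lambda'_k$ is the unique minimizer of $\ell_{\Omega'}$ in its degree.

\section{Main results}

The first two theorems concern a symplectic embedding $X_\Omega\to X_{\Omega'}$ of one of the following types:
\begin{equation}\label{eq:types}
\text{semi-weakly convex into convex,}\qquad\text{or}\qquad\text{convex into concave.}
\end{equation}

\begin{thm}[Chains of generators]\label{thm:chain}
Suppose that there is an embedding as in \eqref{eq:types}, and choose any flag if the target is convex. For every $K\geq1$ there is a sequence $(k_0,\Gamma_0),\dots,(k_s,\Gamma_s)$ of nonnegative integers and paths, with $k_0=0$, $\Gamma_0$ trivial and $k_s=K$, such that:
\begin{enumerate}
\item[(i)] $\cL(\Gamma_j)\geq k_j+1$ and $\ell_\Omega(\Gamma_j)\leq L_{k_j+1}$ for all $j$;
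\item[(ii)] for each $j<s$, either $k_{j+1}=k_j$ and $\Gamma_j,\Gamma_{j+1}$ are nested, or $|k_{j+1}-k_j|=1$ and $\Gamma_{j+1}=\Gamma_j$ is $\max(k_j,k_{j+1})$-matched.
\end{enumerate}
\end{thm}

The sequence contains a $k$-matched path for each $1\leq k\leq K$. Thus Theorem \ref{thm:chain} contains \cite[Theorems 3.1 and 3.2]{MST}, without the minimality hypothesis. The nesting condition leads to the following inequality.

\begin{thm}[Riemann sums]\label{thm:riemann}
Suppose that there is an embedding as in \eqref{eq:types}. For every $t>0$ and every positive integer $r\leq w/t$,
\[
\sum_{j=1}^r\bigl(f(jt)-t\bigr)\leq\sum_{j\geq1}F(jt).
\]
\end{thm}

Multiplying by $t$ and letting $t\to0$ recovers the volume constraint. Taking $t=r=1$ shows that an embedding of $P(1,a)$ requires $a\leq1+F(1)+F(2)+\cdots$.

For two targets we obtain better constants. Below, $S^2(b)$ has area $b$, and a line in $\C P^2(c)$ has area $c$.

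\begin{thm}[Polydisk into a product of spheres]\label{thm:product}
Let $a\geq1$, $b\leq c$ and $k=\lfloor b\rfloor$. If $P(1,a)$ symplectically embeds into $S^2(b)\times S^2(c)$, then
\[
a\leq\max\{c,\ k(b+c-k-1)\}.
\]
\end{thm}

\begin{thm}[Polydisk into the projective plane]\label{thm:plane}
Let $a\geq1$ and put $\beta_d=\frac{d+1}2+\frac{a+1}d$. If $P(1,a)$ symplectically embeds into $\C P^2(c)$, then
\[
c\geq\min\Bigl\{1+a,\ \beta_2,\ \min_{d\geq4}\beta_d\Bigr\}.
\]
\end{thm}

Note that $\beta_2=2+a/2$ and $\beta_4=(11+a)/4$. All four theorems are proved in Section 7.

\subsection{Applications}
The interiors of $P(b,c)$ and $B(c)$ embed into $S^2(b)\times S^2(c)$ and $\C P^2(c)$. After scaling the target by a factor tending to $1$, Theorems \ref{thm:product} and \ref{thm:plane} therefore apply to embeddings of $\Int P(1,a)$ into these domains. The matching embeddings come from a construction in the style of Traynor \cite{T} and Schlenk \cite{S2}.

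\begin{lem}\label{lem:wrap}
Suppose that $\Omega'$ contains a parallelogram spanned by a primitive vector $\xi\in\Z^2$ and a vector $\xi'\in\R^2$, of area $a$. Then $\Int P(1,a)$ symplectically embeds into $X_{\Omega'}$.
\end{lem}

\begin{proof}
Use action-angle coordinates over the open parallelogram. After an integral affine change we may assume that it is spanned at the origin by $(0,1)$ and $(a,sa)$, with $s\in\R$. The map
\[
(u,\theta_1,v,\theta_2)\longmapsto(u,\ \theta_1-s\theta_2,\ v+su,\ \theta_2)
\]
preserves $du\wedge d\theta_1+dv\wedge d\theta_2$. It is injective on $(0,a)\times(0,1)^3$ when the angles are taken modulo $1$, and this box is symplectomorphic to $\Int P(1,a)$.
\end{proof}

\begin{cor}
Let $k\geq2$ be an integer, $c\geq k$ and $a\geq1$. Then $\Int P(1,a)$ symplectically embeds into $P(k,c)$ if and only if $a\leq k(c-1)$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:product}, since $c\leq k(c-1)$. For sufficiency, apply Lemma \ref{lem:wrap} to the parallelogram with vertices $(0,0)$, $(k,1)$, $(k,c)$, $(0,c-1)$.
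\end{proof}

In particular, for every $k\geq2$ the smallest cube into which $\Int P(1,k(k-1))$ embeds is $P(k,k)$.

\begin{cor}
Let $2\leq a\leq3$. Then $\Int P(1,a)$ symplectically embeds into $B(c)$ if and only if $c\geq2+a/2$.
\end{cor}

\begin{proof}
For $d\geq4$, the difference $\beta_d-\beta_2$ decreases with $a$, and it equals $(d-2)(d-4)/2d\geq0$ at $a=3$. Also $1+a\geq\beta_2$. So Theorem \ref{thm:plane} gives necessity. For sufficiency, use the parallelogram with vertices $(0,1)$, $(2,0)$, $(2,a/2)$, $(0,1+a/2)$.
\end{proof}

\begin{cor}\label{cor:nofill}
Let $c(a)$ be the infimum of those $c$ for which $P(1,a)$ embeds into $B(c)$. Then $c(a)>\sqrt{2a}$ for all $a\geq1$, and
\[
\tfrac12+\sqrt{2a+2}\leq c(a)\leq2+\sqrt{2a}\qquad\text{for }a\geq2.
\]
\end{cor}

\begin{proof}
We have $\beta_d\geq\frac12+\sqrt{2a+2}$ for all $d$. Moreover $1+a>\sqrt{2a}$ always, and $1+a\geq\beta_2$ for $a\geq2$. This gives the lower bounds. Multiple folding \cite[Proposition 3.4]{S1} gives $c(a)\leq(a-2)/2k+k+2$ for $2(k^2-k+1)\leq a\leq2(k^2+k+1)$. This linear function is below the concave function $2+\sqrt{2a}$ at both endpoints of the interval.
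\end{proof}

Let $Q_{1,b,1,d}$ be the toric domain of the quadrilateral with vertices $(0,0)$, $(1,0)$, $(1,d)$, $(0,b)$. For its embeddings into a ball with $b\leq1$, the lower bound in \cite[\S3.1]{MST} grows like $\sqrt{d/2}$, and the volume bound grows like $\sqrt d$.

\begin{cor}
Let $d\geq2$ and $0<b\leq d$. If $Q_{1,b,1,d}$ symplectically embeds into $B(c)$, then $c\geq\frac12+\sqrt{2d-2}$. It does embed when $c>2+\sqrt{2d}$.
\end{cor}

\begin{proof}
Theorem \ref{thm:riemann} with $t=r=1$ gives $d-1\leq\sum_{j\geq1}\max(c-j,0)$. Hence $c>1$, and the sum is at most $(c-\frac12)^2/2$. The second claim follows from $Q_{1,b,1,d}\subset P(1,d)$ and Corollary \ref{cor:nofill}.
\end{proof}

\begin{rem}\label{rem:open}
Folding is known not to be optimal for $a>4$; see \cite[\S1.1]{CN} and \cite{S2}. We have not been able to decide whether it is optimal for $3<a\leq4$. In that range Theorem \ref{thm:plane} gives $(11+a)/4\leq c(a)\leq2+a/2$. We also do not claim that Theorem \ref{thm:product} is sharp for nonintegral $b>2$.
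\end{rem}

\section{Foundations of Embedded Contact Homology}

We use $\Z/2$ coefficients and the notation of \cite{H2}. Let $Y$ be the boundary of a star-shaped domain in $\R^4$, with nondegenerate contact form $\lambda$. We write $ECC^L(Y)$ for the complex generated by admissible orbit sets of action $\cA<L$. Almost complex structures are generic unless stated otherwise. We need three standard facts.

\begin{enumerate}
\item[(E1)] The differential counts currents of ECH index $1$ in $\R\times Y$. The chain map $U$ counts currents of index $2$ through a base point. Every current in $\R\times Y$ has $I\geq0$, with equality only for unions of trivial cylinders. In any cobordism, a simple curve satisfies $0\leq\ind\leq I$. The group $ECH_j(Y)$ is $\Z/2$ for even $j\geq0$ and vanishes otherwise. The empty set represents a nonzero class, and $U:ECH_{2k+2}\to ECH_{2k}$ is an isomorphism for $k\geq0$. See \cite{H2}.

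\item[(E2)] An embedding of one such domain into the interior of another induces maps $\Phi^L:ECH^L(Y_+)\to ECH^L(Y_-)$. They commute with $U$ and with increasing $L$, they fix $[\emptyset]$, and their limit is an isomorphism. Each $\Phi^L$ is induced by a chain map $\phi^L$ whose nonzero coefficients come from broken currents of index $0$. See \cite[Theorem 2.3]{H1} and \cite[Theorem 3.5]{H3}.

\item[(E3)] Consider a strong symplectic cobordism in which every embedded irreducible curve with ends of action less than $L$ satisfies $2\,\mathrm{genus}-2+\ind+h+2e_L\geq0$. Here $h$ counts hyperbolic ends, and $e_L$ is the total multiplicity of negative ends at $L$-positive elliptic orbits and positive ends at $L$-negative ones. Then every current with ends of action less than $L$ has $I\geq0$. If it has $I=0$, so does each of its subcurrents. See \cite[Proposition 4.6]{H3}.
\end{enumerate}

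For a cycle $z$ of even degree, $[z]\in\Z/2$ denotes its class in $ECH(Y)$. By (E1), $[Uz]=[z]$ when $z$ has positive degree.

\begin{lem}\label{lem:sandwich}
For each star-shaped domain there is $R>1$ with the following property. If $X$ is a sufficiently small nondegenerate perturbation of the domain, then every cycle in $ECC^L(\partial X)$ with $[z]=0$ is a boundary in $ECC^{RL}(\partial X)$.
\end{lem}

\begin{proof}
Choose an irrational ellipsoid $E$ and $R$ such that $X\subset\Int E$ and $E\subset\Int(RX)$ for all such $X$, where $RX$ has its actions multiplied by $R$. By the scaling, composition and trivial cobordism properties in \cite[Theorem 1.9]{HT}, the natural map $ECH^L(\partial X)\to ECH^{RL}(\partial X)$ factors as
\[
ECH^L(\partial X)\cong ECH^{RL}(\partial(RX))\longrightarrow ECH^{RL}(\partial E)\longrightarrow ECH^{RL}(\partial X).
\]
The differential on $\partial E$ vanishes, so $ECH^{RL}(\partial E)$ injects into $ECH(\partial E)$. Hence the class of $z$ already maps to zero there.
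\end{proof}

\section{Boundary of a toric domain}

\subsection{$L$-nice perturbations}
Fix a grading bound, then a large $L$, then a small $\varepsilon>0$. We use the $L$-nice perturbations of \cite[Lemma 5.4]{H3} and \cite[\S5]{MST}. They are obtained by smoothing the toric boundary and perturbing it in arbitrarily small neighborhoods of finitely many rational tori. They have the following properties for orbit sets of action less than $L$ within the grading bound.

\begin{enumerate}
\item[(N1)] Admissible orbit sets correspond to generators. The indices agree, and the action is within $\varepsilon$ of the length. In the convex and semi-weakly convex cases, every orbit set $\alpha$, admissible or not, has an underlying path $\Gamma_\alpha$. An orbit of class $(q,p)$ in its torus contributes the segment $(-p,q)$, and the two exceptional orbits contribute $(-n,1)$ and $(-1,m)$. In these cases the elliptic orbits are $L$-positive and the hyperbolic orbits are positive hyperbolic.

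\item[(N2)] In the convex case, the perturbation and $J$ can be chosen so that the differential is given by rounding corners. This is \cite[Conjecture A.3]{H3}, proved in \cite{Ch}. We use three consequences. The differential lowers $h$ by exactly one. If $h(\Lambda)=1$, then $\partial\Lambda$ is the sum of the two elliptic generators obtained by deleting an endpoint of the $h$ edge and taking the convex hull of the remaining lattice points. Every elliptic generator is a cycle with $[\Lambda]=1$ (see also \cite[Proposition 3.2]{HRWY}).

\item[(N3)] In the concave case, they can be chosen so that the nonzero class in each even degree is represented by a sum of elliptic generators \cite[proof of Theorem 3.1, Step 3]{MST}.

\item[(N4)] For an embedding as in \eqref{eq:types}, suppose that $\Lambda'$ is elliptic and that $\Lambda$ occurs in $\phi^{L'}(\Lambda')$, where $L'\leq L$. If the target is concave, suppose also that $\Lambda$ is elliptic. Then $\Lambda$ and $\Lambda'$ have factorizations as in Definition \ref{def:matched}, with an error of at most $2\varepsilon$ in (b). This is what Steps 2--6 of the proofs of \cite[Theorems 3.1 and 3.2]{MST} deduce from a nonzero coefficient. Minimality is used there only to find such a coefficient.
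\end{enumerate}

\subsection{Nesting}
The next lemma is the positivity argument of Hutchings--Sullivan \cite{HS} and Choi \cite{Ch}. We include the proof to cover adapted paths.

\begin{lem}\label{lem:nest}
Let $Y$ be an $L$-nice perturbation in the convex or semi-weakly convex case. Let $\mathcal C$ be a current in $\R\times Y$ from $\alpha$ to $\beta$, with $\cA(\alpha)<L$. Then $\Gamma_\beta\preceq\Gamma_\alpha$. If $\Gamma_\beta=\Gamma_\alpha$, then $\mathcal C$ misses $\R\times T$ for every torus $T$ of irrational slope outside the perturbation regions.
\end{lem}

\begin{proof}
Consider a torus outside the perturbation regions, over a boundary point with outward normal $\nu$. Let $P_\alpha$ and $P_\beta$ be the vertices of the two paths that maximize $\langle\nu,\cdot\rangle$, and put $(\delta_1,\delta_2)=P_\alpha-P_\beta$. The torus divides $Y$ into two solid tori. In one of them, the total homology class of the orbits of $\alpha$ is the second coordinate of $P_\alpha$; in the other it is the first coordinate. The same holds for $\beta$. Hence the slice of $\mathcal C$ along the torus, suitably oriented, has class $(-\delta_2,\delta_1)$.

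Take nearby boundary points $(u_0,v_0)$ and $(u_1,v_1)$, in counterclockwise order. By Stokes' theorem, the integral of $d\lambda$ over the part of $\mathcal C$ between their tori is
\[
(v_1-v_0)\delta_1-(u_1-u_0)\delta_2.
\]
This integral is nonnegative, so $\langle\nu,P_\alpha-P_\beta\rangle\geq0$.

The normals $\nu$ so obtained fill the cone spanned by $(1,n)$ and $(m,1)$, except for arbitrarily small neighborhoods of finitely many directions. Only finitely many paths occur. So, for small enough neighborhoods, the inequality between the support functions holds on the whole cone. This implies $\Gamma_\beta\preceq\Gamma_\alpha$.

If the paths agree, the integral vanishes. Then $\mathcal C$ is tangent to $\partial_s$ and to the Reeb field near $\R\times T$. A component meeting $\R\times T$ would be a cylinder over a closed orbit in $T$, and there is no such orbit.
\end{proof}

\subsection{Cycles}
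From now on fix $K$, and take the grading bound to be $2K+3$. Choose $L$ larger than $R$ times each action that appears below, with $R$ as in Lemma \ref{lem:sandwich}.

\begin{lem}\label{lem:elliptic}
In the convex case, let $z$ be a cycle of degree $2k\leq2K$ and action less than $L_{K+1}+1$ that has no elliptic term. Then $[z]=0$.
\end{lem}

\begin{proof}
Suppose $[z]=1$, and let $\Lambda$ be the vertical generator of index $2k$. Then $z+\Lambda$ is a boundary in $ECC^L$, by (N2) and Lemma \ref{lem:sandwich}. It has exactly one elliptic term, whereas by (N2) every boundary has an even number of them.
\end{proof}

\begin{lem}\label{lem:tower}
Let $Y_+$ be an $L$-nice perturbation of the boundary of a convex or concave target, and put $\widetilde L_k=L_k+2\varepsilon$. There are cycles $\zeta_k\in ECC_{2k}^{\widetilde L_k}(Y_+)$ for $0\leq k\leq K$, with $\zeta_0=\emptyset$, such that $U\zeta_{k+1}+\zeta_k$ is a boundary in $ECC^{\widetilde L_{k+1}}(Y_+)$. Each $\zeta_k$ is a sum of elliptic generators, and $\zeta_k=\Lambda'_k$ in the convex case.
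\end{lem}

\begin{proof}
In the concave case, take the cycles from (N3). A concave generator of index $2k$ or $2k+1$ has $\cL\leq k$, so its length is at most $c_k=L_k$. By Lemma \ref{lem:sandwich}, $U\zeta_{k+1}+\zeta_k$ is the boundary of a chain of degree $2k+1$ in $ECC^L$. That chain therefore has action less than $\widetilde L_k$.

In the convex case, place the base point of $U$ on a torus as in Lemma \ref{lem:nest}. Every term of $U\Lambda'_{k+1}$ then has index $2k$ and lies strictly inside $\Lambda'_{k+1}$. So it is elliptic, and it is obtained by deleting one vertex. There is an odd number of terms, because $[U\Lambda'_{k+1}]=1$. The generator $\Lambda'_k$ is also obtained by deleting one vertex.

If more than one vertex can be deleted, then the deletable vertices are the endpoints of the edges that are neither horizontal nor vertical, and these edges form a connected arc. Label one such edge $h$. By (N2), the deletions of its two endpoints are homologous in $ECC^{\widetilde L_{k+1}}$. Hence all the deletions are homologous, which proves the claim.
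\end{proof}

\section{Curves in closed targets}

\subsection{Stretching the neck}
Let $M$ be $\C P^2(c)$ or $S^2(b)\times S^2(c)$. Write $H$ for the class of a line. On the product, write $(p,q)$ for the class of area $pc+qb$. We call $H$, $(1,0)$ and $(0,1)$ the \textbf{sphere classes}. Put $N(A)=(A\cdot A+c_1(A))/2$, so that
\[
N(dH)=d(d+3)/2,\qquad N(p,q)=(p+1)(q+1)-1.
\]

Suppose that $P(1,a)$ embeds into $M$, with $a\geq1$. Take $L$ larger than the areas of the finitely many classes to be considered. Let $X\subset M$ be an $L$-nice perturbation of a slightly larger polydisk, and let $Y=\partial X$. We can arrange that every orbit set $\alpha$ of action less than $L$ satisfies
\begin{equation}\label{eq:action}
\cA(\alpha)\geq y+ax,
\end{equation}
where $x$ and $y$ are those of $\Gamma_\alpha$. We call $\alpha$ \textbf{vertical} if $x=0$. This means that $\alpha$ is a power of the exceptional orbit $\gamma$ corresponding to the segment $(0,1)$.

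By the computation in \cite[Lemma 5.4]{H3},
\begin{equation}\label{eq:Ialpha}
I(\alpha)=2\Area(\Gamma_\alpha)+x+y+e,
\end{equation}
where $e$ is the total multiplicity of the elliptic orbits. Hence $I(\alpha\alpha')=I(\alpha)+I(\alpha')+2Q(\alpha,\alpha')$. Here $Q(\alpha,\alpha')\geq0$ is twice the mixed area of the two regions.

Let $\widehat X$ and $\widehat W$ be the completions of $X$ and of $M\setminus\Int X$. A current $\mathcal D$ in $\widehat W$ with negative ends $\alpha$ can be capped off in $X$ to give a class $A\in H_2(M)$. If $\mathcal D$ is nonempty, then $\cA(\alpha)<\omega(A)$. Its index is $I(\mathcal D)=2N(A)-I(\alpha)$, and so
\begin{equation}\label{eq:sum}
I(\mathcal D+\mathcal D')=I(\mathcal D)+I(\mathcal D')+2\bigl(A\cdot A'-Q(\alpha,\alpha')\bigr).
\end{equation}
A simple irreducible curve with $h$ hyperbolic ends has
\begin{equation}\label{eq:ind}
\ind=2\,\mathrm{genus}-2+h+2\bigl(c_1(A)-x-y\bigr).
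\end{equation}
In particular $\ind\equiv h\pmod2$. A curve violating the inequality in (E3) would thus be a closed sphere with $c_1=1$, and $M$ has no such class. So (E3) applies to $\widehat W$.

Choose a compatible almost complex structure on $M$ that is cylindrical near $Y$. For $T\in\Z_{>0}$, let $J_T$ be obtained from it by inserting the neck $[0,T]\times Y$. We make a generic choice, so that simple curves in $\widehat X$, $\R\times Y$, $\widehat W$ and each $(M,J_T)$ are regular. Then any $N(S)$ distinct points lie on a unique embedded $J_T$-sphere in each sphere class $S$ \cite{G}.

Fix a sufficiently large finite set $\mathcal P$ of generic points of $X$, away from the neck. A simple curve in $\widehat X$ through $r$ of these points has $\ind\geq2r$.

Finally, choose a continuous function $\rho\geq0$ on $Y$ that vanishes on $\gamma$ and satisfies $\int_{\gamma'}\rho\lambda\geq2$ for every other simple orbit $\gamma'$ of action less than $L$. Let $\chi_T:\R\to[0,1]$ be continuous, supported in $[0,T]$ and equal to $1$ on $[1,T-1]$. For a $J_T$-current $C$, put
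\[
\mu(C)=\frac1T\int_C\chi_T(s)\,\rho\,ds\wedge\lambda.
\]
This quantity is nonnegative and additive in $C$.

\begin{lem}\label{lem:limit}
Let $C_\nu$ be $J_{T_\nu}$-currents in a class $A$, with $T_\nu\to\infty$, passing through $r\geq1$ fixed points of $\mathcal P$. A subsequence converges to a building with a level in $\widehat X$, some levels in $\R\times Y$, and a level $\mathcal D$ in $\widehat W$. Let $\alpha_0,\dots,\alpha_s$ be the orbit sets between the levels, from the inside out. Along this subsequence the following hold.
\begin{enumerate}
\item[(i)] $2r\leq I(\alpha_0)\leq\dots\leq I(\alpha_s)\leq2N(A)$. If $r=N(A)$, then all the $\alpha_i$ are equal and $I(\mathcal D)=0$.
\item[(ii)] If $\alpha_0$ is not vertical, then $\liminf\mu(C_\nu)\geq2$.
\item[(iii)] If $\alpha_0$ is vertical, and either $r=N(A)$ or $r+a>\omega(A)$, then $\mu(C_\nu)\to0$.
\end{enumerate}
\end{lem}

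\begin{proof}
The number of components of $C_\nu$ and their genera are bounded, by area and adjunction. So the compactness theorem of \cite{BEHWZ} applies.

As in \cite{H4}, a simple curve underlying a component of the innermost level has $I\geq\ind\geq2r'$ if it passes through $r'$ of the points. Since $I$ is nonnegative and superadditive on orbit sets, $I(\alpha_0)\geq2r$. The rest of (i) follows from (E1) and (E3).

For all neck parameters outside a set of bounded length, the slice of $C_\nu$ is as close as we wish to one of the $\alpha_i$. The integral of $\lambda$ over each slice is uniformly bounded. Hence every limit point of $\mu(C_\nu)$ lies between the smallest and the largest of the numbers $\int_{\alpha_i}\rho\lambda$.

By Lemma \ref{lem:nest}, the paths of the $\alpha_i$ increase with $i$. So if $\alpha_0$ is not vertical, no $\alpha_i$ is, and (ii) follows.

If $\alpha_0$ is vertical, then $y(\alpha_0)\geq r$ by (i). A nonvertical $\alpha_s$ would have $x\geq1$ and $y\geq r$, and so $r+a<\omega(A)$ by \eqref{eq:action}. Thus, under either hypothesis in (iii), all the $\alpha_i$ are vertical.
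\end{proof}

We call a class $A$ \textbf{vertical} if $\alpha_0$ is vertical for every limit as above with $r=N(A)$.

\subsection{Moving the constraints}
Let $A=dH$ with $d\geq1$, or $A=(p,q)$ with $p,q\geq1$. The Gromov invariant of $A$ equals $1$; see \cite{G,M}. More precisely, for a generic almost complex structure and a generic path of $N(A)$-tuples of points, all currents through the tuples are embedded connected curves. They form a compact one-manifold with an odd number of boundary points over each end of the path. By Gromov compactness, for any tame $J$ there is a current in class $A$ through any $N(A)$ points.

\begin{lem}\label{lem:continue}
Let $A$ be as above and let $\mathbf q:[0,1]\to M^{N(A)}$ be a path. Suppose that no $J_T$-current in class $A$ through any $\mathbf q(t)$ has $\mu=1$, and that all those through $\mathbf q(0)$ have $\mu<1$. Then some current through $\mathbf q(1)$ has $\mu<1$.
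\end{lem}

\begin{proof}
The function $\mu$ is the integral of a fixed continuous two-form. By Gromov compactness, the hypotheses persist under small generic perturbations of $J_T$ and $\mathbf q$. The curves with $\mu<1$ then form a union of components of a compact one-manifold, with an odd number of boundary points over $t=0$. So there is one over $t=1$. Let the perturbation tend to zero. The limit has $\mu\leq1$, hence $\mu<1$.
\end{proof}

\begin{prop}\label{prop:step}
Let $A_1$ be a vertical class, let $S_2,\dots,S_l$ be vertical sphere classes, and put $A_j=A_{j-1}+S_j$. Suppose that $A_l$ is a class as in Lemma \ref{lem:continue} and that $N(A_l)\geq\omega(A_l)$. Then, for some $j\geq2$,
\begin{equation}\label{eq:step}
N(A_{j-1})+N(S_j)+a\leq\omega(A_j).
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{eq:step} fails for every $j$. Choose disjoint blocks $\mathcal P_1,\dots,\mathcal P_l\subset\mathcal P$ with $|\mathcal P_1|=N(A_1)$ and
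\[
|\mathcal P_j|=N(A_j)-N(A_{j-1})=A_j\cdot S_j+1\qquad(j\geq2).
\]
Choose $\mathcal P_j^0\subset\mathcal P_j$ of size $N(S_j)$, and let $\Sigma_j$ be the $J_T$-sphere in class $S_j$ through $\mathcal P_j^0$. For large $T$, Lemma \ref{lem:limit}(i) shows that $\Sigma_j$ contains no other point of $\mathcal P$. In particular, these spheres are distinct.

We now define a path of $N(A_l)$-tuples. The points of $\mathcal P_1$ and of each $\mathcal P^0_j$ stay fixed throughout. Initially, the other points of block $j$ are placed on $\Sigma_j$, so that block $j$ consists of distinct points lying on none of the other spheres. In stage $j$, for $j=2,\dots,l$ in turn, we move these points to their positions in $\mathcal P_j$. We do so along paths that avoid $\Sigma_{j+1},\dots,\Sigma_l$.

Let $C$ be a current in class $A_l$ through a tuple from stage $j$. If $j<l$, then $C$ meets $\Sigma_l$ in more than $A_l\cdot S_l$ points, so it contains $\Sigma_l$ by positivity of intersections. The remaining current passes through all the other blocks, since these avoid $\Sigma_l$. Repeating the argument gives
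\[
C=C_j+\Sigma_{j+1}+\dots+\Sigma_l.
\]
Here $C_j$ has class $A_j$ and passes through $N(A_{j-1})+N(S_j)$ fixed points of $\mathcal P$. At the initial tuple we get in the same way $C=C_1+\Sigma_2+\dots+\Sigma_l$, where $C_1$ passes through $\mathcal P_1$.

By Lemma \ref{lem:limit}(iii), $\mu(C_1)$ and the $\mu(\Sigma_i)$ tend to zero uniformly as $T\to\infty$. Since \eqref{eq:step} fails, parts (ii) and (iii) of that lemma show that $\mu(C_j)\notin[\frac12,\frac32]$ for all large $T$ and all possible $C_j$.

So Lemma \ref{lem:continue} applies for large $T$. It gives currents in class $A_l$ through $N(A_l)$ points of $\mathcal P$ with $\mu<1$. In a limit of these, $\alpha_0$ is vertical by Lemma \ref{lem:limit}(ii), and it has index $2N(A_l)$. Hence $N(A_l)\leq\cA(\alpha_0)<\omega(A_l)$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:chain}, \ref{thm:riemann}, \ref{thm:product} and \ref{thm:plane}}

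\begin{proof}[Proof of Theorem \ref{thm:chain}]
We proceed in three steps.

\medskip\noindent\textit{Step 1: Setup.}
Fix $K$, and choose $L$ as in Section 5.3. After a slight shrinking of the source, we obtain a cobordism from $Y_+$ to $Y_-$, where these are $L$-nice perturbations of the boundaries of the target and of the source. We absorb the shrinking into the error $\varepsilon$ in (N1).

Only finitely many generators and factorizations are involved. We may therefore take $\varepsilon$ so small that every inequality between their lengths, or between a length and a level, that holds up to $4\varepsilon$ holds exactly.

Let $\zeta_k$ be as in Lemma \ref{lem:tower}. Put $z_0=\emptyset$ and $z_k=\phi^{\widetilde L_k}(\zeta_k)$ for $1\leq k\leq K$. By (E2), $z_k$ is a cycle of degree $2k$ and action less than $\widetilde L_k$, and
\begin{equation}\label{eq:tower}
Uz_{k+1}+z_k=\partial\eta_k\qquad\text{for some }\eta_k\in ECC^{\widetilde L_{k+1}}_{2k+1}(Y_-).
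\end{equation}
By (N4), for $k\geq1$ the path of every term of $z_k$ is $k$-matched if the target is convex. The same holds for every elliptic term if the target is concave.

\medskip\noindent\textit{Step 2: Splitting the complex.}
Form a graph whose vertices are the pairs $(k,\Gamma)$ that satisfy (i), with $0\leq k\leq K$, and whose edges are the moves in (ii). Let $\mathcal R_k$ be the set of paths $\Gamma$ such that $(k,\Gamma)$ lies in the component of the trivial path at $k=0$. We must show that $\mathcal R_K\neq\emptyset$.

Let $\pi_k$ be the projection onto the span of the generators whose path lies in $\mathcal R_k$. A generator of index at least $2k-1$ has $\cL\geq k+1$. If its action is less than $\widetilde L_{k+1}$, then its path $\Gamma$ gives a vertex $(k,\Gamma)$. By Lemma \ref{lem:nest}, $\partial$ and $U$ only connect generators with nested paths. Consequently, on $ECC^{\widetilde L_{k+1}}(Y_-)$, the projection $\pi_k$ commutes with $\partial$ in degrees at least $2k$, and with $U$ in degree $2k+2$.

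\medskip\noindent\textit{Step 3: A parity argument.}
We claim that $[\pi_kz_k]=1$ for all $k\leq K$. This holds for $k=0$, since $\pi_0z_0=\emptyset$. Applying $\pi_k$ to \eqref{eq:tower} gives
\[
[\pi_kz_k]=[U\pi_kz_{k+1}]=[\pi_kz_{k+1}].
\]
A $(k+1)$-matched path lies in $\mathcal R_k$ if and only if it lies in $\mathcal R_{k+1}$. So the cycle $\pi_kz_{k+1}+\pi_{k+1}z_{k+1}$ is zero if the target is convex. If the target is concave, this cycle has no elliptic term, and its class vanishes by Lemma \ref{lem:elliptic}. In both cases $[\pi_{k+1}z_{k+1}]=[\pi_kz_k]$, which proves the claim. In particular $\pi_Kz_K\neq0$, and $\mathcal R_K$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riemann}]
By scaling, assume $t=1$, and put $\Sigma=\sum_{j\geq1}F(j)$. Replace $f$ by its piecewise linear interpolation at the integers and at $w$, and take $n=0$. We use repeatedly the identity
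\begin{equation}\label{eq:abel}
\sum_{j=1}^ijs_j=\sum_{j=0}^{i-1}g(j)-i\,g(i).
\end{equation}
In the first two steps we find levels such that
\begin{equation}\label{eq:levels}
L_k\leq k+\Sigma\quad\text{for all }k,\qquad L_k-k\to-\infty.
\end{equation}

\medskip\noindent\textit{Step 1: Concave targets.}
In the $j$th term of the length of a concave generator, take $u=\min(j,w')$. By \eqref{eq:abel}, this gives $\ell_{\Omega'}\leq\Sigma+\sum_jg(j)\leq\Sigma+\cL$. So $c_k\leq k+\Sigma$. Also $c_k=O(\sqrt k)$, because the target lies in a ball.

\medskip\noindent\textit{Step 2: Convex targets.}
After an arbitrarily small enlargement of the target, we may assume that $w'\notin\Z$. Put $\kappa=\lfloor w'\rfloor$. For $1\leq j\leq\kappa$, let $-s_j$ be the slope of a supporting line of $F$ at $j$, and set $s_{\kappa+1}=\infty$.

For $0\leq i\leq\kappa$ and real $\tau\in[0,s_{i+1}]$, let $\Pi(i,\tau)$ be the region under the function $g$ on $[0,i]$ that has $g(i)=\tau$ and slope $-s_j$ on $[j-1,j]$. These convex regions increase with $(i,\tau)$ in lexicographic order. By \eqref{eq:length} and \eqref{eq:abel},
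\begin{equation}\label{eq:Pi}
\ell_{\Omega'}(\Pi(i,\tau))-\sum_{j=0}^ig(j)=\sum_{j=1}^iF(j)+(w'-i-1)\tau.
\end{equation}
For $i<\kappa$, concavity gives $(w'-i-1)s_{i+1}\leq F(i+1)$. For $i=\kappa$, the coefficient of $\tau$ is negative. So the right side of \eqref{eq:Pi} is at most $\Sigma$, and it tends to $-\infty$ as $\tau\to\infty$.

Take the convex hulls of the lattice points in the regions $\Pi(i,\tau)$, and refine this sequence to a flag. Let $\Pi(i,\tau)$ be the first region that contains $\Lambda'_k$. Then $L_k\leq\ell_{\Omega'}(\Pi(i,\tau))$. The lattice points of this region lying strictly below the graph of $g$ belong to earlier regions. They therefore form a proper subset of the $k+1$ lattice points enclosed by $\Lambda'_k$. Hence $k\geq\sum_j\lceil g(j)\rceil\geq\sum_jg(j)$, and \eqref{eq:levels} follows from \eqref{eq:Pi}.

\medskip\noindent\textit{Step 3: Starting the $r$th column.}
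Let $\Gamma$ be a path with $x<r$. In \eqref{eq:length}, evaluate the $j$th term at $(j,0)$ and use $w\geq x+1$. By \eqref{eq:abel},
\[
\ell_\Omega(\Gamma)\geq\sum_{j=0}^xg(j)\geq\cL(\Gamma)-r.
\]
Choose $K$ with $L_{K+1}<K+1-r$, and apply Theorem \ref{thm:chain}. By (i), the last path in the sequence must have $x\geq r$.

Consider the first move that produces a path with $x\geq r$. It goes from $(k,\Gamma_-)$ to $(k,\Gamma)$, where $\Gamma_-\preceq\Gamma$ and $x(\Gamma_-)<r\leq x(\Gamma)$. Let $g$ be the function of $\Gamma$. It is nonnegative at $x(\Gamma_-)$ and at $x(\Gamma)$, and hence between them. Therefore
\[
k+1\leq\cL(\Gamma_-)\leq r+\sum_{j=0}^{r-1}g(j).
\]
Now evaluate the $j$th term of $\ell_\Omega(\Gamma)$ at $(j,f(j))$ for $j\leq r$, and at $(r,0)$ for $j>r$. Using $w\geq r$ and \eqref{eq:abel}, we obtain
\[
\sum_{j=1}^rf(j)+\sum_{j=0}^{r-1}g(j)\leq\ell_\Omega(\Gamma)\leq L_{k+1}\leq k+1+\Sigma.
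\]
The last two displays give $\sum_{j=1}^r(f(j)-1)\leq\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Assume that $a>c$. By \eqref{eq:action}, a nonvertical orbit set has action at least $a$, so both sphere classes are vertical. In particular $b>1$, and so $k\geq1$. Apply Proposition \ref{prop:step} to the sequence
\[
(0,1),\ (1,1),\ (1,2),\ (2,2),\ \dots,\ (k,k),\ (k,k+1),\ (k,k+2),\ \dots
\]
Since $b<k+1$, we have $N(k,q)\geq\omega(k,q)$ for large $q$, and we stop at such a class.

For each step ending at $(p,q)$, we have $N(A_{j-1})+N(S_j)=(p+1)q$. So for some class $(p,q)$ in the sequence with $p\geq1$,
\[
a\leq pc+q(b-p-1).
\]
If $p<k$, then $q\leq k$ and $b-p-1\geq0$. If $p=k$, then $q\geq k$ and $b-p-1<0$. In both cases
\[
a\leq pc+k(b-p-1)=p(c-k)+k(b-1)\leq k(b+c-k-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that $c<1+a$, that $c<\beta_2$, and that $c<\beta_d$ for all $d\geq4$. Put $d_0=7/(\beta_4-c)$. There are only finitely many pairs $(d,\Gamma)$ with $1\leq d\leq d_0$ and $y+ax\leq dc$. Fix an integer $D$ larger than $d_0$ times their number. In Section 6 we take $L>(D+3)c$ and $|\mathcal P|\geq N(DH)$.

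\medskip\noindent\textit{Step 1: The class $3H$ is not vertical.}
A nonvertical orbit set of index $4$ has $x\geq1$ and $x+y\geq2$. Its action is therefore at least $1+a>c$. So $H$ is vertical.

Apply Proposition \ref{prop:step} to $H,2H,3H,\dots$, stopping when $N(dH)\geq dc$. For the step ending at $dH$, inequality \eqref{eq:step} reads
\[
\frac{d(d+1)}2+1+a\leq dc,
\]
which is $\beta_d\leq c$. So it holds for $d=3$. Then $\beta_3<\min(\beta_2,\beta_4)$, and hence $2<a<5$. If $3H$ were vertical, we could start the sequence at $3H$ and obtain $\beta_d\leq c$ for some $d\geq4$.

\medskip\noindent\textit{Step 2: A special cubic.}
Consider any component of a current of index zero in $\widehat W$, of degree $d$ and with path $\Gamma$. It has $I=\ind=0$ by (E3) and (E1). So \eqref{eq:ind} and \eqref{eq:action} give
\begin{equation}\label{eq:component}
x+y=3d-1+\mathrm{genus}+h/2,\qquad dc>y+ax\geq3d-1+(a-1)x.
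\end{equation}

By Step 1 and Lemma \ref{lem:limit}(i), there is a current of degree $3$ and index zero that has a component $C_*$ with $x\geq1$. Degree $1$ would give $c>1+a$, and degree $2$ would give $c>\beta_2$. So $C_*$ has degree $3$.

Since $3c<3\beta_4\leq8+a$, \eqref{eq:component} forces $x=1$, $y=7$ and $h=0$. The path of $C_*$ thus consists of a vertical edge of some length $\tau\geq0$, followed by the edge $(-1,7-\tau)$. Its index is $16+2\tau$ by \eqref{eq:Ialpha}, and this must equal $2N(3H)=18$. So the edges are $(0,1)$ and $(-1,6)$.

\medskip\noindent\textit{Step 3: Bounding the degrees.}
By Lemma \ref{lem:limit}(i), there is a current $\mathcal D$ in $\widehat W$ of degree $D$ and index zero. Let $C$ be a component, of degree $d$ and with path $\Gamma$. By (E3), $I(C+C_*)\geq0$. So \eqref{eq:sum} gives
\[
x+\max_{(u,v)\in\Gamma}(6u+v)\leq3d.
\]
It follows that
\begin{equation}\label{eq:area}
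x+y\leq3d,\qquad2\Area(\Gamma)\leq6dx-8x^2.
\end{equation}
Since $I(C)=0$, we also have
\begin{equation}\label{eq:Izero}
d^2+3d=2\Area(\Gamma)+x+y+e,\qquad e\leq x+y.
\end{equation}
Put $\sigma=x/d$. These relations give $(1-4\sigma)(1-2\sigma)\leq3/d$, and hence $\sigma\geq\frac14-\frac3{2d}$. By \eqref{eq:component} and $a<5$,
\[
c>3-\frac1d+(a-1)\sigma\geq\beta_4-\frac7d.
\]
Thus every component of $\mathcal D$ has degree at most $d_0$.

\medskip\noindent\textit{Step 4: A repeated component.}
This step follows the treatment of repeated factors in \cite{CN}. By the choice of $D$, two components of $\mathcal D$, counted with multiplicity, have the same degree $d$ and the same path $\Gamma$. Their sum has index zero by (E3), so \eqref{eq:sum} gives $2\Area(\Gamma)=d^2$. Then \eqref{eq:area} gives $\sigma\geq\frac14$, and \eqref{eq:Izero} gives $x+y+e=3d$.

If $x+y=3d$, then $c>3+(a-1)/4=\beta_4$, a contradiction. So $x+y=3d-1$, $e=1$ and $h=0$. The path is then a single edge, with $xy=d^2$. Put $s=y/d$. We have
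\[
s+\frac1s=3-\frac1d,\qquad c>s+\frac as.
\]
If $d=1$, then $s=1$ and $c>1+a$. If $d\geq2$, then $s\leq\frac12$ or $s\geq2$. For $s\leq\frac12$ we get $c>2a>\beta_2$. For $s\geq2$ and $a\leq4$ we get
\[
c-\beta_2>(s-2)\Bigl(1-\frac a{2s}\Bigr)\geq0.
\]
For $4\leq a<5$ we get $c>2\sqrt a\geq4>\beta_4$. Each case contradicts our assumptions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem{Ch} K. Choi, \emph{Combinatorial embedded contact homology for toric contact manifolds}, J. Symplectic Geom. 14 (2016).
\bibitem{CCFHR} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. 7 (2014).
\bibitem{CN} K. Christianson and J. Nelson, \emph{Symplectic embeddings of four-dimensional polydisks into balls}, Algebr. Geom. Topol. 18 (2018).
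\bibitem{Co} T. Coyne, \emph{Obstructions in symplectic embedding problems for four-dimensional convex toric domains}, arXiv:2610.07530.
\bibitem{G} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{HL} R. Hind and S. Lisi, \emph{Symplectic embeddings of polydisks}, Selecta Math. 21 (2015).
\bibitem{HO} R. Hind and E. Opshtein, \emph{Squeezing Lagrangian tori in dimension 4}, Comment. Math. Helv. 95 (2020).
\bibitem{HZ} R. Hind and J. Zhang, \emph{The shape invariant and Banach--Mazur geometry}, arXiv:2611.40449.
\bibitem{H1} M. Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011).
\bibitem{H2} M. Hutchings, \emph{Lecture notes on embedded contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26 (2014).
\bibitem{H3} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016).
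\bibitem{H4} M. Hutchings, \emph{An elementary alternative to ECH capacities}, Proc. Natl. Acad. Sci. USA 119 (2022).
\bibitem{HRWY} M. Hutchings, A. Roy, M. Weiler and Y. Yao, \emph{Anchored symplectic embeddings}, arXiv:2407.08512.
\bibitem{HS} M. Hutchings and M. Sullivan, \emph{Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom. Topol. 10 (2006).
\bibitem{HT} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. 17 (2013).
\bibitem{M} D. McDuff, \emph{Lectures on Gromov invariants for symplectic 4-manifolds}, in Gauge Theory and Symplectic Geometry, Kluwer (1997).
\bibitem{MS} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).
\bibitem{MST} M. Miranda, P. A. S. Salom\~ao and J. Trejos, \emph{Obstructions to symplectic embeddings between toric domains}, arXiv:2608.27905.
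\bibitem{S1} F. Schlenk, \emph{On symplectic folding}, arXiv:math/9903086.
\bibitem{S2} F. Schlenk, \emph{Embedding Problems in Symplectic Geometry}, de Gruyter (2005).
\bibitem{Si} K. Siegel, \emph{Computing higher symplectic capacities I}, arXiv:1911.06466.
\bibitem{T} L. Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. (1995), 735--751.
\end{thebibliography}

\end{document}
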